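# Arbitrarily long, stable and chaotic sequences of anisotropic bounces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical integrations have shown that shear allows the ekpyrotic Galileon ghost-condensate model to bounce up to three times, and have hinted at chaos. We prove that the number of bounces is unbounded and that chaos does occur. All parameters keep their standard values except the potential depth $V_0$, which we take near a critical value lying between $10^{-7}$ and $4\times10^{-6}$ in Planck units. Just below this value, open sets of solutions connect contraction to expansion through any prescribed number of bounces, with arbitrarily small initial and final anisotropy. Just above it, an open set of solutions bounces forever, and the flow has a compact invariant set of positive topological entropy. The proofs are analytic and apply to the full Bianchi I equations.

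## I. Introduction

A contracting universe amplifies its shear, so any bouncing cosmology must account for anisotropy [1]. An ekpyrotic phase [2] does this by making a scalar field grow faster still. In the model of Cai, Easson and Brandenberger [3], the same field then produces the bounce by crossing a ghost condensate. Cai, Brandenberger and Peter [4] showed that a small shear can stay small throughout.

Bacalhau, Peter and Vitenti [5] discovered that shear can also turn the field around and send it through the condensate again. They found solutions with one, two and three bounces numerically, and asked whether the sensitivity to initial data that they observed is chaos.

Longer sequences of bounces are known mainly in spatially curved models. Perpetual bouncing and its entropy have been studied in closed Friedmann universes [6–9]. In Bianchi IX, Bramberger and Lehners [10] found up to fifteen bounces numerically and saw no sign of a limit. Phantom fields give apparently endless, irregular sequences [11–13]. The use of KAM theory for oscillating closed universes was discussed in [14]. For the spatially flat model of [3–5], we know of no result beyond three bounces, and of no proof of either perpetual bouncing or chaos.

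The present work supplies these results. At a critical potential depth, the bounce joins the two isotropic scaling solutions of the model, and the nearby anisotropic dynamics reduces to a map with computable asymptotics. The use of long excursions follows the treatment of the Sitnikov problem [15]. The path-stretching argument for chaos is borrowed from the theory of topological horseshoes [16,17].

Section II gives the equations and states the theorem, which is proved in Sec. III. Section IV discusses its meaning and limits, and Sec. V concludes. We set $\hbar=c=M_{\rm P}=1$ and use the signature $(+,-,-,-)$. The letters $c,C$ denote positive constants that may change from line to line.

## II. General equations

The scalar field is minimally coupled to Einstein gravity, with

$$\mathcal L=[1-g(\phi)]X+\beta X^2-V(\phi)+\gamma X\Box\phi,\qquad X=\tfrac12(\partial\phi)^2,$$

$$g=\frac{2g_0}{e^{-\sqrt{2/p}\,\phi}+e^{b_g\sqrt{2/p}\,\phi}},\qquad V=-\frac{2V_0}{e^{-\lambda_-\phi}+e^{\lambda_+\phi}},$$

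where $\lambda_-=\sqrt{2/q}$ and $\lambda_+=b_{\rm v}\lambda_-$. As in [4,5], we fix

$$g_0=1.1,\quad b_g=0.5,\quad b_{\rm v}=5,\quad p=0.01,\quad q=0.1,\quad\beta=5,\quad\gamma=10^{-3}.\tag{1}$$

Those papers use $V_0=10^{-7}$. We allow $10^{-7}\le V_0\le4\times10^{-6}$.

The metric is $ds^2=dt^2-a^2\sum_ie^{2\theta_i}(dx^i)^2$ with $\sum_i\theta_i=0$. Write $H=\dot a/a$, $\sigma^2=\sum_i\dot\theta_i^2$ and $v=a^3=e^\ell$. The product $v\sigma$ is constant, and when it is nonzero we normalize it to one. With $u=\dot\phi$ and $k=1-g$, introduce the usual Galileon current [18] and a shifted Hubble rate,

$$J=ku+\beta u^3+3\gamma Hu^2,\qquad h=H-\tfrac16\gamma u^3 .$$

The equations of [5] then read

$$\dot J+3HJ=\tfrac12k'u^2-V',\qquad \dot h=-\tfrac12(uJ+\sigma^2),\tag{2}$$

$$3H^2=\tfrac12ku^2+\tfrac34\beta u^4+3\gamma Hu^3+V+\tfrac12\sigma^2,\tag{3}$$

where a prime denotes $d/d\phi$. They imply

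$$\frac{d(vh)}{dt}=v\left(\tfrac14\beta u^4+\gamma Hu^3+V\right),\qquad \sigma\,d\sigma=6H\,dh-u\,dJ\quad\text{at fixed }\phi.\tag{4}$$

The flow on the space of $(\phi,u,H)$ is analytic wherever

$$\mathcal P=\frac{\partial(J,h)}{\partial(u,H)}=k+6\gamma Hu+3\beta u^2+\tfrac32\gamma^2u^4$$

is nonzero. It is reversible under $(t,u,H)\to(-t,-u,-H)$. It is also a constrained Hamiltonian flow with canonical pairs $(\phi,vJ)$ and $(\ell,-2vh)$, so return maps to $\phi=0$ preserve $dv\wedge dh$.

A *bounce* is a change of sign of $H$ from negative to positive. A solution is *regular* if it exists for all $t\in\mathbb R$, with $\mathcal P>0$ and with $u,H,\dot H,\sigma$ bounded.

**Theorem.** *For the parameters (1) there is a $V_*\in(10^{-7},4\times10^{-6})$ with the following properties.*

*(a) Given $N$ and $\varepsilon>0$, let $V_0<V_*$ be close enough to $V_*$. For each $n=1,\dots,N$, a nonempty open set of regular solutions contracts from infinite volume, bounces exactly $n$ times and then expands forever. These solutions have $\sigma^2/6H^2<\varepsilon$ in the far past and the far future.*

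*(b) For every $V_0>V_*$ close enough to $V_*$, a nonempty open set of regular solutions stays in a compact part of phase space and bounces infinitely often in both time directions.*

*(c) Given $M\ge2$, let $V_0>V_*$ be close enough to $V_*$. There is a compact invariant set of regular, perpetually bouncing solutions on which the flow has positive topological entropy. The numbers of field oscillations between successive visits to a certain region of the section $\phi=0$ realize every two-sided sequence of residues modulo $M$.*

## III. Multiple bounce solutions

In either tail of the potential, with $\lambda=\lambda_\pm$, we use

$$w=2\sqrt{V_0}\,e^{-\lambda|\phi|/2},\qquad D=1-6/\lambda^2,\qquad\nu=\lambda D/2 .$$

When $u,H=O(w)$, the model is that of a canonical field with $V=-w^2/2$, up to relative corrections of a size that we call $z$.

On the right, $z=2g_0e^{-\kappa\phi}$ with $\kappa=\sqrt{50}$. Here $g=z+O(z^2)$, all other corrections are $O(z^2)$, and

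$$s\equiv\kappa/\nu_+\simeq0.64<1 .$$

On the left we may take $z=e^{-\lambda_-|\phi|}$, which decays faster than $e^{-\nu_-|\phi|}$.

### A. One bounce: the critical solution

Let $\sigma=0$. The constraint becomes

$$\tfrac12ku^2+\tfrac34\beta u^4+2\gamma hu^3+\tfrac5{12}\gamma^2u^6=3h^2+|V|.\tag{5}$$

The $u$-derivative of the left side is $u\mathcal P$, and at any root

$$\mathcal P=(6H^2+2|V|)/u^2+\tfrac32\beta u^2+\tfrac32\gamma^2u^4>0 .$$

So (5) has exactly one positive root, and right-moving solutions obey the analytic scalar equation $h'=-J(\phi,h)/2$.

In the right tail, $x=h/w$ satisfies

$$x'=\tfrac12\lambda x-\tfrac12\sqrt{1+6x^2}+O(z).$$

The limiting equation has an equilibrium $x_0=(\lambda^2-6)^{-1/2}$ with eigenvalue $\nu>0$. The standard contraction argument, integrating from infinity, gives a unique solution tending to $x_0$, analytic in $V_0$. It has the expansion $x=x_0+x_1z+O(z^2)$, which the equation allows us to differentiate. Call this solution $h_+(\phi)$.

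In the same way, let $h_-=-w[x_0+O(z)]$ be the ekpyrotic contracting solution coming from $\phi=-\infty$. Define the mismatch

$$m(V_0)=h_+(0)-h_-(0).$$

**Lemma 1.** *The function $m$ changes sign from negative to positive at some $V_*\in(10^{-7},4\times10^{-6})$. On the solution $\Gamma$ formed by $h_\pm$ at $V_0=V_*$, the Hubble rate has exactly one zero, and $\dot H>0$ there.*

*Proof.* The constraint gives

$$uJ=3H^2+|V|+\tfrac12ku^2+\tfrac14\beta u^4=6h^2+2|V|-\tfrac12\beta u^4-\gamma hu^3-\tfrac13\gamma^2u^6 .$$

Minimizing the first expression for $J$ over $u$ yields

$$h'\le-\sqrt{k|V|/2}\quad(k\ge0),\qquad h'\le\frac{|k|}6\sqrt{\frac{2|k|}{15}}\quad(k<0).\tag{6}$$

With $S^2=7h^2+2|V|$, the second expression gives

$$J\le S^2/u-\tfrac12\beta u^3.\tag{7}$$

Moreover $J\le1.01S$ whenever $S\le0.01$. This follows from (7) if $u\ge S$, and from the definition of $J$ otherwise.

Since $2|V|\le w^2$, we obtain the barriers

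$$-h_-\le0.57\sqrt{V_0}\,e^{\lambda_-\phi/2}\quad(\phi\le0),\qquad h_+\le0.1\sqrt{V_0}\,e^{-\lambda_+\phi/2}\quad(\phi\ge0).\tag{8}$$

They hold at infinity. They cannot be crossed because $0.505\sqrt{7b^2+4}<\lambda b/2$ for $(b,\lambda)=(0.57,\lambda_-)$ and $(0.1,\lambda_+)$.

The function $1/g$ is convex. The region $k<0$ lies within $(-0.021,0.094)$, and $|k|<0.165$ there. By (6), $h$ increases across it by less than $4.7\times10^{-4}$. Together with (8), this shows that both solutions reach $\phi=0$. Hence $m$ is defined and analytic on our range of $V_0$.

*Upper endpoint.* The quantity $\sqrt{k|V|/2}$ exceeds $0.42w$ for $\phi\le-0.15$ and $0.24w$ for $\phi\ge0.15$. Therefore

$$-h_-(-0.15)>0.26\sqrt{V_0},\qquad h_+(0.15)>0.008\sqrt{V_0}.\tag{9}$$

At $V_0=4\times10^{-6}$ this gives $m>(5.2-4.7)\times10^{-4}>0$.

*Lower endpoint.* At $V_0=10^{-7}$ we have $|h_\pm|<5\times10^{-4}$. Equation (5) then implies $7.5u^2>|k|-10^{-6}$ where $k<0$. Evaluating $g$ at the ends of four nested intervals gives the following lower bounds.

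| interval | $g-1$ | $u$ |
|---|---|---|
| $[-0.01,0.08]$ | 0.055 | 0.085 |
| $[0,0.07]$ | 0.093 | 0.111 |
| $[0.01,0.06]$ | 0.124 | 0.128 |
| $[0.02,0.05]$ | 0.147 | 0.139 |

On these intervals (7) gives $h'>1.25u^3-2\times10^{-5}$. The increases of $h_-$ on $[-0.01,0]$ and of $h_+$ on $[0,0.08]$ therefore add up to more than

$$1.25\left[0.02\,(0.085^3+0.111^3+0.128^3)+0.03\times0.139^3\right]-1.8\times10^{-6}>2\times10^{-4}.$$

By (8), $h_+(0.08)-h_-(-0.01)<0.62\sqrt{V_0}<2\times10^{-4}$. Thus $m<0$, and analyticity provides $V_*$.

*Zeros of $H$.* At a zero of $H$ on $\Gamma$, put $\mathcal P_0=k+3\beta u^2$, so that $\mathcal P_0\ge7.5u^2$. Equations (2) give

$$\frac{\mathcal P}{\mathcal P_0}\dot H=\tfrac14\beta u^4-|V|-\frac{\gamma u^2}{2\mathcal P_0}\left(\tfrac12k'u^2+V'\right).$$

Suppose $\dot H\le0$. Using $|k'|<16.5$ and $|V'|\le\lambda_+|V|$, we find $1.25u^4\le5.5\times10^{-4}u^2+8.1\times10^{-6}$. Hence $u^2<2.8\times10^{-3}$, and (3) gives $k>-0.021$. This forces $\phi<-0.016$ or $\phi>0.088$. By (6), the part of the condensate lying farther out increases $h$ by less than $1.2\times10^{-6}$.

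Now $H=0$ requires $h=-\gamma u^3/6\in(-10^{-7},0)$. This is impossible in each remaining range:

- For $\phi>0.088$, (6) and (9) give $h>0$.
- For $-0.15\le\phi<-0.016$, they give $h<-8\times10^{-5}$.
- For $\phi<-0.15$, (6) gives $|h|>0.18w$, whereas (3) gives $u<1.2w$.

So $\dot H>0$ at every zero. Since $H$ goes from negative to positive, there is exactly one. ∎

### B. Turning points

We now restore the shear, $\sigma=e^{-\ell}$, and take $V_0$ near $V_*$. To a solution leaving or reaching $\phi=0$ we assign the charge

$$Q=v\,(h-h_{\rm ref}).$$

Here $h_{\rm ref}=h_\pm(0)$ if $u>0$ and $h_{\rm ref}=-h_\pm(0)$ if $u<0$. The subscript is the side on which the motion takes place. At a crossing of $\phi=0$ in either direction, the change of reference gives exactly

$$Q\longmapsto Q-me^\ell.\tag{10}$$

Define

$$Q_\pm=(6D_\pm)^{-1/2},\qquad\Delta_\pm(Q)=\frac{\sqrt6\,\pi}{\lambda_\pm}\frac{Q}{\sqrt{Q_\pm^2-Q^2}},\qquad\Delta=\Delta_++\Delta_- .$$

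Note that $Q_+<Q_-<1/2$.

**Lemma 2.** *Let a solution leave $\phi=0$ toward $\pm\infty$ with data $(\ell,Q)$ and $\ell$ large. The following hold uniformly for $Q$ in compact subsets of the stated ranges.*

*(i) If $|Q|<Q_\pm$, the field turns once and comes back with*

$$\bar Q=Q+O(e^{-s\ell}),\qquad\bar\ell=\ell+\Delta_\pm(Q)[1+o(1)]+O(e^{-s\ell}).\tag{11}$$

*On the left, $O(e^{-s\ell})$ can be replaced by $O(e^{-\ell})$.*

*(ii) On the right, $e^{s\ell}(\bar Q-Q)\to c_*>0$ as $\ell\to\infty$, $Q\to0$ and $V_0\to V_*$.*

*(iii) These maps extend holomorphically to $|Q|,|{\rm Im}\,\ell|<c$, with $\bar Q-Q=O(|e^{-s\ell}|)$ and $\bar\ell-\ell=O(|Q|+|e^{-s\ell}|)$.*

*(iv) If $Q>Q_\pm$, the field escapes and $v\to\infty$ as $t\to\infty$. Eventually $\sigma^2/6H^2\le(6D^2Q^2)^{-1}$.*

*Solutions assembled from these excursions and their time reverses have $\mathcal P>0$ and exactly one bounce per crossing of $\phi=0$.*

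*Proof.* We treat the right side. The left is obtained by reflection, with its own $z$.

*The exponential limit.* Put $x=h/w$, $y=J/w$, $\zeta=\sigma/w$ and $dT=w\,dt$. For bounded $(x,y)$, up to analytic terms of order $z$,

$$\phi_T=y,\quad x_T=-3x^2-\tfrac12+\tfrac\lambda2xy,\quad y_T=-3xy+\tfrac\lambda2(y^2-1),\quad\zeta^2=1+6x^2-y^2.\tag{12}$$

This is the familiar system for an exponential potential; compare [19]. Set

$$\Lambda=\tfrac12\lambda\sqrt D,\qquad\xi=(x-y/\lambda)/D,\qquad\psi=(\lambda y-6x)/2\Lambda .$$

Then $\xi_T=\Lambda\psi\xi$, $\zeta_T=\Lambda\psi\zeta$ and $\psi_T=\Lambda(\psi^2-1)$. The ratio $Q=\xi/\zeta$ is conserved, and $\zeta^2(1-6DQ^2)=1-\psi^2$. For $6DQ^2<1$,

$$\psi=-\tanh\Lambda T,\qquad\zeta=\frac{{\rm sech}\,\Lambda T}{\sqrt{1-6DQ^2}},\qquad 3DQ\int_{\mathbb R}\zeta\,dT=\Delta_+(Q).\tag{13}$$

This orbit joins the outgoing equilibrium $(x_0,\lambda x_0)$ to its time reverse.

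*Corrected variables.* Let $A(\phi)=h/J$ and $B(\phi)=H/u$, both evaluated on $h_+$, and let $\hat D=1-6AB$. For the exact flow define

$$\hat Q=\frac{v(h-AJ)}{\hat D},\qquad\chi=\ln v-3\int_0^\phi B\,d\phi .$$

We use $\hat Q$ only beyond a large fixed $\phi_1$, and from now on write $\xi=\zeta\hat Q$. By (2) and (4), $\hat Q_T=\mathcal R/\zeta$, where

$$\hat Dw^2\,\mathcal R=\tfrac14\beta u^4+\gamma Hu^3+V+A\left(V'-\tfrac12k'u^2\right)-A'uJ-\hat D'uw\xi.\tag{14}$$

Since $A=1/\lambda+O(z)$, both $\mathcal R$ and its $(x,y)$-derivatives are $O(z)$.

Near either equilibrium, $(\xi,\zeta^2)$ are analytic coordinates at fixed $\phi$, centred on $h_+$ or its reverse. For isotropic perturbations, (4) gives $\delta J=6B\,\delta h$. It follows that, to first order, $\hat Q=v\,\delta h$ and $(v\,\delta h)'=v(3B-3B)\delta h=0$. Thus $\mathcal R$ and $\partial_\xi\mathcal R$ vanish at the origin of these coordinates. The function $\chi_T=3(H-Bu)/w$ vanishes there too. For bounded $\hat Q$, we conclude that

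$$\hat Q_T=O(z\zeta),\qquad\chi_T=3D\hat Q\zeta+O(z\zeta).\tag{15}$$

The definitions also give, for a constant $b>0$,

$$\zeta=b\,e^{-\chi+\nu\phi}[1+O(z)].\tag{16}$$

*The passage.* In the rest of this proof, $\sigma$ denotes the initial value $e^{-\ell}$. On $[0,\phi_1]$ the solution is within $O(\sigma)$ of $h_+$. The linear conservation law just noted shows that it reaches $\phi_1$ with $\hat Q=Q+O(\sigma)$ and $\chi=\ell+O(\sigma)$.

As long as $\hat Q$ and $\chi-\ell$ stay bounded, $\zeta$ is comparable to $\sigma e^{\nu\phi}$ by (16). Integrating (15) shows that they do stay bounded until $\zeta$ reaches a small fixed value $\zeta_1$. At that point $z=O(\sigma^s)$, and

$$\int z\zeta\,dT\le C\sigma\int e^{(\nu-\kappa)\phi}d\phi=O(\sigma^s).$$

On the left side this integral is $O(\sigma)$.

For a bounded interval of $T$ the solution then follows (13), with $\phi$ changing by $O(1)$. It turns once, transversally, and returns to $\zeta=\zeta_1$ near the incoming equilibrium. Equations (15) and (16) carry it back to $\phi_1$ with the same bounds, and it then follows the reverse of $h_+$ to $\phi=0$.

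On both legs $\zeta$ decays exponentially in $|T|$, measured from the turning point. Hence $\int\zeta\,dT$ tends to its value on (13), and integrating (15) proves (i).

For (iii), use real $\phi$ as the independent variable on the two legs, where the same estimates hold for absolute values. The middle part is a transversal return map of an analytic flow over a bounded time. It extends to a fixed complex neighbourhood, on which (15) remains valid.

*The sign.* Insert $A=1/\lambda+A_1z+O(z^2)$ into (14):

$$D\mathcal R/z=\tfrac12\lambda A_1+\kappa\left(A_1-\frac1{2\lambda}\right)y^2+O(|\xi|+z).$$

This vanishes on $h_+$, where $y^2\to1/D$, so $A_1=\kappa/[2\lambda(\nu+\kappa)]$. Since $\zeta^2=1-Dy^2+O(|\xi|+z)$, we obtain

$$\mathcal R/z=c_0\zeta^2+O(|\xi|+z),\qquad c_0=\frac{\kappa}{4D(\nu+\kappa)}>0 .$$

In the limit considered in (ii), $\chi-\ell\to0$ uniformly. By (16), $z/\sigma^s\to2g_0(b/\zeta)^s$ at fixed $T$. Dominated convergence, justified by (15) and $s<1$, yields

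$$c_*=2g_0b^sc_0\int_{\mathbb R}({\rm sech}\,\Lambda T)^{1-s}\,dT>0 .$$

*Escape.* If $Q>Q_+$, the limiting orbit has $x,y>0$ and $\psi,\zeta\to\infty$. Along it $(vH,vu)=(x,y)/\zeta$ converges to a point with

$$vu>0,\qquad vH>DQ,\qquad v(\lambda u-6H)>0.\tag{17}$$

The exact solution follows this orbit until $vw=1/\zeta$ is as small as we please. While $(vH,vu)$ stays near the limit point, (17) makes $vw$ and $1/v$ decay exponentially in $\phi$.

By (2) and (4), $(vh)'$ and $(vJ)'$ are $O(v^2w^2+v^{-2}+z)$, so their integrals are small. Also $(vh,vJ)-(vH,vu)=O(v^{-2}+z)$. The solution therefore stays near that point forever. As $\dot v=3vH$, this proves (iv).

*Counting bounces.* For $|\phi|\le\phi_1$ the solution is $C^1$-close to $\Gamma$ or its reverse, so Lemma 1 applies. In the tails $\mathcal P$ is close to one. There $\dot H=-\tfrac12w^2[1+6x^2+O(z)]<0$ wherever (12) applies, and $H$ keeps its sign during an escape. No further bounce occurs. ∎

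Let $f$ be the return map on the outgoing data $(\ell,Q)$ of successive rightward crossings. It preserves $d\ell\wedge dQ$, and each iteration contains two bounces.

Put $L=-\ln|m|$ and $r=\ell-L$. As $V_0\to V_*$, Eqs. (10) and (11) converge, locally uniformly in $(r,Q)$, to

$$r_{j+1}=r_j+\Delta_j(Q_j),\qquad Q_{j+1}=Q_j-{\rm sgn}(m)\,e^{r_{j+1}}.\tag{18}$$

Here $j$ counts crossings, with $\Delta_j=\Delta_+$ for even $j$ and $\Delta_j=\Delta_-$ for odd $j$. We call $Q_j$ *trapped* if it lies in the domain of $\Delta_j$.

### C. Any number of bounces

Take $m<0$ and fix the incoming charge $Q_{-1}=-E$, with $E>Q_-$ and $6D_-^2E^2>1/\varepsilon$. Let $r_0$ vary above the value $r_{\min}$ at which $Q_0=-E+e^{r_0}$ equals $-Q_+$.

We claim that for each $j\ge0$ there is an interval $(r_{\min},b_j)$ on which $Q_0,\dots,Q_{j-1}$ are trapped, and such that $Q_j\to+\infty$ as $r_0\uparrow b_j$. For $j=0$, take $b_0=\infty$.

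Suppose the claim holds for $j$. The charges increase with their index, so $Q_j>-Q_+$. As $r_0\downarrow r_{\min}$, we have $r_1,\dots,r_j\to-\infty$, and so $Q_j\to-Q_+$. Let $b_{j+1}<b_j$ be the first value of $r_0$ at which $Q_j$ reaches the upper end of its trapped range. As $r_0\uparrow b_{j+1}$, $r_j$ stays finite and $\Delta_j(Q_j)\to\infty$. Hence $Q_{j+1}\to\infty$, proving the claim.

For each $n\le N$, Eq. (18) thus has an orbit with $Q_0,\dots,Q_{n-2}$ trapped and $Q_{n-1}>E$. These finitely many strict inequalities persist on an open set of exact solutions when $|m|$ is small. Lemma 2(iv) and its time reverse describe the two ends. There are $n$ crossings, and hence exactly $n$ bounces. This proves (a).

### D. Stable cycles

Now take $m>0$. Define $\ell_m$ and $\epsilon>0$ by

$$\epsilon^2=c_*e^{-s\ell_m}=2me^{\ell_m},$$

and write $\ell=\ell_m+\alpha$, $Q=\epsilon Y$. As $m\to0$, we have $\ell_m\to\infty$ and $\epsilon\to0$. By (10) and Lemma 2, $f$ takes the form

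$$\bar\alpha=\alpha+\epsilon[\mu Y+o(1)],\qquad\bar Y=Y+\epsilon[e^{-s\alpha}-e^\alpha+o(1)],\tag{19}$$

where $\mu>0$ is the slope of $\Delta$ at zero. By Lemma 2(iii), the brackets are uniformly bounded on a complex neighbourhood of any fixed real disc. Vitali's theorem then shows that the remainders tend to zero on a smaller complex neighbourhood.

The limiting vector field has the Hamiltonian

$$\mathcal E=\tfrac12\mu Y^2+e^\alpha+e^{-s\alpha}/s.$$

Its orbits are closed. Their period is $O(\mathcal E^{-1/2}\ln\mathcal E)$ at large energy, so it is not constant. On some annulus we can therefore use an angle $\vartheta$ and the frequency $\omega$ as coordinates, and (19) becomes

$$\bar\vartheta=\vartheta+\epsilon(\omega+F),\qquad\bar\omega=\omega+\epsilon G,\qquad F,G\to0 .$$

Moser's small twist theorem [20] gives an invariant curve encircling the annulus for an analytic map of this form, under two conditions:

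1. On a fixed complex neighbourhood, $|F|$ and $|G|$ are below a threshold independent of $\epsilon\in(0,1]$.
2. Every encircling curve meets its image.

We have verified the first. The second holds because $f$ preserves area and is close to the identity on the whole disc.

The interior of the invariant curve is a bounded, open, invariant set. Each cycle takes a cosmic time bounded away from zero, so the corresponding solutions exist for all $t$. This proves (b).

### E. Chaotic solutions

We keep $m>0$ and consider larger oscillations of $\ell$, between $O(1)$ and $L+O(1)$. We analyze the reflections at the two ends and then combine them.

**1. Reflection at large volume.** Let $f_0$ denote two steps of (18). For $Q\in(0,Q_+)$ and $r$ very negative, the backward iterates $(r^{(j)},Q^{(j)})=f_0^{-j}(r,Q)$ satisfy

$$Q^{(j)}\to P_1,\qquad r^{(j)}+j\Delta(P_1)\to\tau\,\Delta(P_1),$$

which defines $P_1$ and $\tau$. The convergence is geometric, also on complex neighbourhoods, with $P_1=Q+O(e^r)$ and $\tau\Delta(P_1)=r+O(e^r)$. Hence $(\tau,P_1)$ are analytic coordinates, in which $f_0$ is the translation $\tau\mapsto\tau+1$. We extend them along orbits.

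The charges decrease along an orbit. Let $\mathcal O$ be the set of $(\tau,P_1)$ whose orbits continue forever with $Q_j\to-P_2>-Q_+$. Necessarily $P_2>0$, since otherwise $r_j$ would be nondecreasing and $Q_j\to-\infty$. The same geometric convergence, now in forward time, shows that $\mathcal O$ is open and that $P_2$ is analytic on it. It is also periodic in $\tau$.

For small $P_1$, every $\tau$ gives a point of $\mathcal O$, and $P_2=O(\sqrt{P_1})$. To see this, note that $e^{r_j}\le P_1$ while $Q_j\ge0$. The next step raises $r$ by $O(P_1)$, and $r$ decreases afterwards. Once $Q_j<-\sqrt{P_1}$, the remaining decrements are bounded by a geometric series with first term $O(P_1)$ and ratio $e^{-c\sqrt{P_1}}$.

**Lemma 3.** *There are arbitrarily small $P_*>0$ for which $P_2(\tau,P_*)-P_*$ takes both signs.*

*Proof.* We first exclude that $P_2\equiv P_1$ for small $P_1$. If this were so, let $0<P_1<P_{\max}\le Q_+$ be the largest strip in $\mathcal O$ on which the identity holds.

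Suppose $P_{\max}<Q_+$. Orbits with $P_1=P_{\max}$ are limits of orbits with $|Q_j|\le P_{\max}$, so they lie in $\mathcal O$. Openness, periodicity and analyticity then enlarge the strip. Hence $P_{\max}=Q_+$.

Now take $Q_0=Q_+-\delta$ and $r_1=0$, so that $r_0\le-c\delta^{-1/2}$. All earlier decrements add up to $O(e^{r_0})=o(\delta)$, so this orbit has $P_1<Q_+$ for small $\delta$. Yet $Q_1=Q_0-1<-Q_+$, a contradiction.

For small $P$, let $I(P)$ be the interval of values of $P_2(\cdot,P)$. The recursion is invariant under $(r_j,Q_j)\mapsto(r_{1-j},-Q_{-j})$, so $\tilde P\in I(P)$ implies $P\in I(\tilde P)$. Also $P\in I(P)$: by continuity some $\tau$ gives $Q_0=0$, and that orbit is its own reverse.

Choose a small $P$ with $I(P)\ne\{P\}$, and suppose that $I(P)$ extends above $P$. For $P_*$ slightly larger than $P$, the interval $I(P_*)$ contains a value above $P_*$ by continuity. It contains $P<P_*$ by reversibility. The other case is symmetric. ∎

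We can therefore choose a rectangle

$$U=\{\tau_a\le\tau\le\tau_b,\ |P_1-P_*|\le\eta_1\},\qquad0<\tau_b-\tau_a<1,$$

with $\eta_1\ll P_*$, such that $P_2-P_*$ has opposite strict signs on the sides $\tau=\tau_a$ and $\tau=\tau_b$. Call a path in $U$ joining these sides a *crossing path*. For a sufficiently small fixed $\eta\ll\eta_1$, the function $P_2$ covers $[P_*-\eta,P_*+\eta]$ on every crossing path.

From now on we follow the exact map $f$, starting from points $Z\in U$ with $|P_2(Z)-P_*|\le\eta$.

**2. Reflection at small volume.** For $\ell\le L/2+1$ we have $me^\ell=o(e^{-s\ell})$, because $s<1$. Lemma 2 therefore provides fixed $\ell_{\min}$ and $Q_{\max}$ such that, for $\ell_{\min}\le\ell\le L/2+1$ and $|Q|\le Q_{\max}$, the map $f$ satisfies

$$ce^{-s\ell}\le\bar Q-Q\le Ce^{-s\ell},\qquad\bar\ell-\ell=\tilde\mu\,Q+O(\bar Q-Q),\quad c\le\tilde\mu\le C.\tag{20}$$

Consider an orbit entering $\ell\le L/2$ with $-Q\in[P_*/2,2P_*]$. While $Q<0$, the quantity $\ell-CQ$ does not increase, so the increments of $Q$ stay bounded away from zero and $Q$ eventually becomes nonnegative. All these increments except the last are below $2P_*$. Hence $e^{-s\ell}=O(P_*)$ up to and including that step.

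Afterwards, $\ell+CQ$ grows by at least $cQ$ per step, so the bound $e^{-s\ell}=O(P_*)$ persists. Once $Q>\sqrt{P_*}$, the remaining increments sum geometrically to $O(\sqrt{P_*})$. If $P_*$ was chosen small enough, the orbit thus stays in the range of (20) until it returns to $\ell=L/2$.

On the way down, the increments above a level $K$ sum to $O(e^{-sK})$. So $Q$ changes sign below a level independent of $m$. Below any fixed level the increments have a fixed positive lower bound. Consequently the orbit spends a bounded number of steps there, and it leaves with $Q$ bounded away from zero, uniformly in $m$.

Let $P_3(Z)$ be the linearly interpolated value of $Q$ at the upward passage through $\ell=L/2$. It is continuous in $Z$, because $\ell$ is strictly increasing there.

Between the levels $K$ and $L-K$, on either leg, (10) and (11) show that $Q$ varies by $O(e^{-sK})$ in total. Each step changes $\ell$ by $\Delta(Q)$, with an error that vanishes as $K\to\infty$. Above $L-K$, a bounded number of steps follow $f_0$. Letting first $m\to0$ and then $K\to\infty$, we obtain three statements, uniformly in $Z$:

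- The orbit descends through $L/2$ with $Q=-P_2+o(1)$.
- Its charge becomes positive after $L/\Delta(P_2)+o(L)$ iterations.
- If $|P_3-P_*|\le\eta_1$, it returns to the vicinity of $U$ with $P_1=P_3+o(1)$.

In the last case, the interpolated coordinate $\tau$ reaches $\tau_a$ at a real iteration time

$$\mathcal N(Z)=\frac{L}{\Delta(P_2)}+\frac{L}{\Delta(P_3)}+o(L),\tag{21}$$

which depends continuously on $Z$.

**3. Stretching.** Take a crossing path, and restrict it to a part on which $P_2$ runs from $P_*-\eta$ to $P_*+\eta$ within these bounds. We first locate two time-symmetric solutions on it.

Choose a subpath on which $P_2$ runs from $P_*-\eta$ to $P_*-\eta/2$ within these bounds. Let $j$ be the integer nearest to $L/\Delta(P_*-3\eta/4)$. The ascent to $L/2$ takes at least $cL$ steps, so for small $\eta$ the $j$th right excursion exists along the whole subpath.

Its charge is negative at one end of the subpath and positive at the other, in both cases bounded away from zero. By (15), the same is true of $\hat Q=vh/\hat D$ at its turning point. Hence, for some $Z_1$ on the subpath, $u$ and $H$ vanish simultaneously. This solution is its own time reverse, which gives

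$$P_3(Z_1)=P_2(Z_1)+o(1).$$

In the same way we obtain a time-symmetric $Z_2$ with $P_2(Z_2)\ge P_*+\eta/2$.

Follow the path from $Z_1$ toward $Z_2$, stopping early if $|P_3-P_*|$ reaches $\eta_1/2$. If we reach $Z_2$, Eq. (21) shows that $\mathcal N$ has changed by at least $c\eta L$. If we stop early, it has changed by at least $(c\eta_1-C\eta)L-o(L)$. In both cases the change tends to infinity as $m\to0$.

Given any residue modulo $M$, the range of $\mathcal N$ thus contains an interval $[n-1,n]$ with $n$ in that residue class. On a subpath covering exactly this interval,

$$\tau(f^nZ)=\tau_a+(n-\mathcal N)[1+o(1)],\qquad|P_1(f^nZ)-P_*|<\eta_1 .$$

Since $\tau_b-\tau_a<1$, we have shown that *every crossing path contains a subpath which $f^n$ maps onto a crossing path, with $n$ in any prescribed class modulo $M$.*

**4. Coding.** Fix a small $m$. By (21), only finitely many $n$ occur. Let $U_n$ be the closure of the union of all the subpaths with exponent $n$.

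Their intermediate iterates stay away from $U$, because $\tau$ advances by $1+o(1)$ near $U$, whose width is less than one. The $U_n$ are therefore disjoint compact sets, on which the first return to $U$ is the continuous map $f^n$. The corresponding trajectories remain in a compact subset of $\{\mathcal P>0\}$.

Nested subpaths realize every finite word of residues, and compactness then gives every two-sided sequence. On its maximal invariant set, the first-return map thus factors onto the full shift on $M$ symbols, and its entropy is at least $\ln M$. The return time in $t$ is bounded above and below, so the solutions are regular and the flow has positive entropy. This proves (c) and completes the proof of the theorem. ∎

## IV. Discussion

The mechanism has a simple mechanical reading. The logarithm of the volume behaves as a position, with $Q$ as its momentum. The mismatch $m$ exerts a force that grows with the volume, whereas the shear repels from small volumes. For $m<0$ both forces drive the universe toward a final expansion. For $m>0$ they form a well. Small oscillations in this well are confined by KAM curves. Large oscillations accumulate a phase of order $\ln(1/m)$, which feeds back on the next reflection and produces chaos.

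Reference [5] showed that a turning point requires $\sigma^2>6H^2$, and associated multiple bounces with a large anisotropy. Part (a) shows that the anisotropy need only be important far out in the tails. Its share of the Friedmann equation can be arbitrarily small in the far past and future, and the shear at each bounce is only $O(|m|)$.

The parameters (1) entered only through strict inequalities. The theorem therefore also holds for nearby values, with a shifted $V_*$.

The result has three limits. First, we have not estimated the widths of the intervals around $V_*$, and we make no claim about the maximal number of bounces at exactly $V_0=10^{-7}$. Second, as in [5], bounces refer to the mean scale factor. In (b) and (c) one directional scale factor decays exponentially, so these solutions are geodesically incomplete, although they last for infinite cosmic time with bounded curvature scalars. Third, stability in (b) is stability within Bianchi I. Inhomogeneous perturbations are not addressed.

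## V. Conclusions

The sequence of one, two and three bounces found in [5] continues without end in the same model, once the potential depth is brought near a critical value. On one side of this value, any prescribed finite number of bounces occurs on an open set of initial data. On the other side, stable perpetual bouncing coexists with chaos, which answers the question raised in [5] for this range of depths. It remains to determine how far these regimes extend in $V_0$, and how perturbations propagate through them.
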